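# Limits of self-tuning kinetic gravity braiding: Convexity, the hot big bang, and the tadpole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much vacuum energy can be tuned away in tadpole-free shift symmetric kinetic gravity braiding, for arbitrary potentials and without imposing degeneracy on the field equations. We classify the stable self-tuning de Sitter vacua and give a single model that screens every vacuum energy. We then prove that such vacua cannot be the end state of a stable hot big bang. If a continuous family of stable cosmologies descends from $H\ge 3h$ to de Sitter vacua with $H\le h$, its vacuum energies span less than $108M_P^2h^2$. A finite bound holds for every starting rate above $2h$, and none holds below $2h$. We also obtain a sharp limit on the screening of phase transitions that applies to tadpole-driven and well-tempered models.

## 1 Introduction

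The $\Lambda$CDM model fits the expansion history only if the total vacuum energy is adjusted to a value far below the scales of particle physics. A self-tuning field would make this adjustment unnecessary. Weinberg's theorem excludes fields that settle to constants [1], but a time-dependent scalar can evade it, on either a Minkowski [2] or a de Sitter [3, 4] background.

Kinetic gravity braiding (KGB) [5, 6] is a natural setting for the idea, since its field equations are of second order and its gravitational waves are luminal. With a tadpole, that is, a term linear in the scalar, it admits well-tempered models [7, 8]. Bernardo [9] studied the shift symmetric sector without a tadpole. He showed that well-tempering is impossible there, and that the remaining degenerate mechanism, trivial scalar self-tuning, has a stable de Sitter attractor. Two questions were left open. Which of these theories can screen an arbitrarily large vacuum energy? Can they do so without also screening matter and radiation, or must one add a tadpole or break the symmetry?

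Later work showed that self-tuning does not require degeneracy [10, 11], so excluding one kind of degeneracy does not settle the second question. Those constructions use a tadpole, and late-time gradient instabilities have been found in examples of this type [12]. Without a tadpole, the local attractor property of de Sitter points is known in general [13], and stability along the evolution has been studied for particular families [14, 15]. The obstruction of Ref. [16] concerns exchange amplitudes around maximally symmetric vacua. We know of no earlier bound, valid for arbitrary KGB potentials, on the range of vacuum energy that a stable cosmological history can screen.

In this paper we answer both questions for minimally coupled matter. Our main result replaces the no-tempering theorem of Ref. [9] by a *no-self-tuning* theorem for the whole tadpole-free sector. It rests on the fact that the no-ghost condition is the convexity of a Routhian. We combine this with the Riccati form of the gradient condition, which is familiar from no-go theorems for nonsingular cosmologies [17, 18].

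We first set up the equations (Sec. 2). We then classify the vacua (Sec. 3.1), bound the energy that the scalar can absorb (Secs. 3.2–3.4), and prove the main theorem (Secs. 3.5 and 3.6). Explicit models establish sharpness (Sec. 4). We also treat disconnected vacua (Sec. 5) and phase transitions in general KGB (Sec. 6), and close with the remaining issues (Sec. 7).

*Conventions.* The signature is $(-,+,+,+)$ and $c=M_P=1$. A dot denotes $d/dt$, a prime denotes $d/d\mu$ with $\mu=\dot\phi$, and a subscript $N$ denotes $d/d\ln a$.

## 2 Kinetic gravity braiding

The action is

$$S=\int d^4x\sqrt{-g}\left[\frac R2+K(\phi,X)-G(\phi,X)\Box\phi\right]+S_m,\qquad X=-\tfrac12(\partial\phi)^2 .\tag{2.1}$$

We take a spatially flat FRW metric and a homogeneous scalar. Matter is minimally coupled and obeys $\dot\rho=-3H\sigma$, where $\sigma=\rho+P$. Following Ref. [19] we use $\mu=\dot\phi$ and the diffusivity $\kappa$, and we define

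$$\kappa=\mu^2G_X,\qquad B=\mu\kappa,\qquad \Theta=H-\frac B2 .$$

The Hubble equation is

$$2\dot H=-\sigma-\mu^2K_X-3H\mu^3G_X+\mu^2\dot\mu\,G_X+2\mu^2G_\phi .\tag{2.2}$$

Ghost and gradient instabilities are absent when $\mathcal G>0$ and $\mathcal F>0$, respectively, where [5, 6, 9]

$$\begin{aligned}
\mathcal G&=K_X+\mu^2K_{XX}+6H\mu G_X+3H\mu^3G_{XX}+\tfrac32\mu^4G_X^2-2G_\phi-\mu^2G_{\phi X},\\
\mathcal F&=K_X+2(\dot\mu+2H\mu)G_X+\mu^2\dot\mu\,G_{XX}-\tfrac12\mu^4G_X^2-2G_\phi+\mu^2G_{\phi X}.
\end{aligned}$$

We call a solution *healthy* if $H>0$, $\mathcal G>0$ and $\mathcal F>0$ from its initial time onward. Differentiating $\Theta$ and using Eq. (2.2) gives, in any KGB theory,

$$\mu^2\mathcal F=2\left(H\Theta-\dot\Theta-\Theta^2\right)-\sigma .\tag{2.3}$$

In Secs. 3–5 the potentials depend only on $X$. They are $C^2$ for $X>0$ and may be singular at $X=0$. We consider solutions with $X>0$, and choose $\mu>0$ using $(\phi,G)\to(-\phi,-G)$. Regarding $K$ and $\kappa$ as functions of $\mu$, the shift current is $J=K'+3H\kappa$, and the field equations read

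$$3H^2=\rho-K+\mu J,\qquad 2\dot H=\kappa\dot\mu-\mu J-\sigma,\qquad J\propto a^{-3}.\tag{2.4}$$

The stability functions become

$$\mathcal G=K''+3H\kappa'+\tfrac32\kappa^2,\qquad \mu\mathcal F=J+\kappa\Theta+\dot\kappa .\tag{2.5}$$

The Friedmann constraint can also be written as

$$\rho=3\Theta^2+W(\mu),\qquad W=K-\mu K'-\tfrac34B^2 .\tag{2.6}$$

In these sections $\rho=\rho_\Lambda+\rho_m$, where the vacuum energy $\rho_\Lambda$ is a constant of either sign, and $\rho_m\ge0$ has pressure $P_m\ge0$.

## 3 Self-tuning without a tadpole

Let $F(\mu)$ be a primitive of $\kappa$, and trade $H$ for $\pi=2H-F$. The Routhian

$$\mathcal R(\mu,\pi)=K+\tfrac34(\pi+F)^2=K+3H^2$$

encodes both the dynamics and the no-ghost condition. Direct differentiation and Eq. (2.4) give

$$\mathcal R_\mu=J,\quad \mathcal R_\pi=3H,\quad \mathcal R_{\mu\mu}=\mathcal G,\quad \rho=\mathcal R-\mu\mathcal R_\mu,\quad \dot\pi=-\mu J-\sigma .\tag{3.1}$$

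We will repeatedly use that $\mathcal G$ is affine in $H$ at fixed $\mu$. If two states with the same $\mu$ are ghost-free, so is every state between them.

### 3.1 Branches of de Sitter vacua

A *vacuum* is a solution with constant $\mu$ and constant $H>0$, so that $J=\sigma=0$. There $\mu^2\mathcal F=B\Theta$ and $B+2\Theta=2H$. Gradient stability is therefore equivalent to $0<B<2H$. In particular $\kappa>0$, and the vacuum is determined by $\mu$:

$$H_v=-\frac{K'}{3\kappa},\qquad \rho_v=K+3H_v^2,\qquad \Theta_v=H_v-\frac B2,\qquad \pi_v=2H_v-F .$$

Here $\rho_v(\mu)$ is the vacuum energy screened at that value of $\mu$. From Eqs. (2.5) and (3.1),

$$\mathcal G_v=\tfrac32\kappa(\kappa-2H_v'),\qquad \pi_v'=-\frac{2\mathcal G_v}{3\kappa},\qquad \rho_v'=3H_v\pi_v' .\tag{3.2}$$

Thus $\pi_v$ and $\rho_v$ strictly decrease along ghost-free vacua with $\kappa>0$. For a general state, put $y=H-H_v(\mu)$. Then

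$$J=3\kappa y,\qquad \Theta=\Theta_v+y,\qquad \pi=\pi_v+2y,\qquad \rho=\rho_v+3y^2+6y\Theta_v .\tag{3.3}$$

A *branch of height $h$* is an interval $V$ of values of $\mu$, each of which is a healthy vacuum with $H_v\le h$. Its *range* is the interval $\rho_v(V)$. On a branch, $0<\Theta_v<h$ and $0<B<2h$. The theories of Ref. [9] are the special case $H_v\equiv h$. The following classification is immediate from the formulas above.

**Theorem 1 (classification).** *Up to additive constants in $K$ and $G$, branches of height $h$ correspond to pairs of $C^1$ functions $(H_v,B)$ satisfying*

$$0<B<2H_v\le2h,\qquad 2\mu H_v'<B,$$

*through $K'=-3H_vB/\mu$ and $G_X=B/\mu^3$. For $\mu_1<\mu_2$ on the branch,*

$$\rho_v(\mu_1)-\rho_v(\mu_2)=3H_v(\mu_1)^2-3H_v(\mu_2)^2+3\int_{\mu_1}^{\mu_2}H_vB\,\frac{d\mu}{\mu}<3h^2+6h^2\ln\frac{\mu_2}{\mu_1}.$$

*Hence the range is unbounded above if and only if the branch extends to $\mu=0$ and the integral diverges there.*

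For $H_v\equiv h$ and $K=A(X)$, the condition $0<B<2h$ is the constraint $-3h^2<XA_X<0$ of Ref. [9]. A branch then screens arbitrarily large vacuum energies exactly when this constraint holds near $X=0$ and $A\to+\infty$ as $X\to0$. This answers the first question. Section 4.1 gives an example whose range is the whole real line.

### 3.2 The ghost constraint as convexity

We now show that ghost freedom above the vacua limits their range.

**Lemma 1.** *Suppose that every $\mu\in[\mu_1,\mu_2]$ is a ghost-free vacuum with $\kappa>0$ and $H_v\le h$, where $\mu_1<\mu_2$. Put $\delta(\mu)=[\pi_v(\mu_1)-\pi_v(\mu)]/2$. Assume one of the following:*

*(a) every $\mu\in(\mu_1,\mu_2)$ admits a ghost-free state with $y\ge\delta(\mu)$;*

*(b) the interval is a branch, and every $\mu\in(\mu_1,\mu_2)$ admits a ghost-free state with $y\ge2h$.*

*Then*

$$\rho_v(\mu_1)-\rho_v(\mu_2)<12h\,[\,h-\Theta_v(\mu_2)\,].\tag{3.4}$$

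*Proof.* Assume (a), and write $\pi_1=\pi_v(\mu_1)$ and $\delta=\delta(\mu_2)>0$. The state $(\mu,\pi_1)$ has $y=\delta(\mu)$. It lies between two ghost-free states, so $\mathcal R(\cdot,\pi_1)$ is convex on $[\mu_1,\mu_2]$.

The slope of this function at $\mu_2$ is $3\kappa\delta>0$. Its graph lies above the tangent there, and $\mu_1>0$. Using Eqs. (3.1) and (3.3),

$$\rho_v(\mu_1)=\mathcal R(\mu_1,\pi_1)>\left(\mathcal R-\mu\mathcal R_\mu\right)\big|_{(\mu_2,\pi_1)}=\rho_v(\mu_2)+3\delta^2+6\delta\,\Theta_v(\mu_2).$$

On the other hand, integrating the last relation in Eq. (3.2) gives

$$\rho_v(\mu_1)-\rho_v(\mu_2)\le6h\delta .$$

Together these inequalities imply $\delta<2[h-\Theta_v(\mu_2)]$, and Eq. (3.4) follows.

Now assume (b). If $\delta(\mu)$ reached $2h$, then (a) would hold on the subinterval ending at that point. This would give $2h<2(h-\Theta_v)$, which is impossible on a branch. So $\delta(\mu)<2h$ throughout, and (a) holds. ∎

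### 3.3 The gradient constraint and the matter density

Consider a healthy solution that converges to a vacuum. By Eq. (2.3),

$$\sigma+2\Theta^2<2H(\Theta-\Theta_N).\tag{3.5}$$

In particular $\Theta/a$ strictly decreases. Since it tends to zero, we have at all times

$$\Theta>0,\qquad \Theta-\Theta_N>0 .\tag{3.6}$$

The next lemma converts Eq. (3.5) into a bound on the matter density.

**Lemma 2.** *If $Y\ge0$ and $\sigma\le Y-Y_N$ for all $N\ge N_0$, then $\rho_m(N_0)\le4Y(N_0)$.*

*Proof.* Set $N_0=0$, multiply by $e^{-N}$ and integrate. Since $3\sigma=-d\rho_m/dN$,

$$Y(0)\ge\int_0^\infty\sigma e^{-N}dN=\frac13\left[\rho_m(0)-\int_0^\infty\rho_me^{-N}dN\right].$$

Nonnegative pressure implies $\rho_m(N)\le\rho_m(0)e^{-3N}$. The right side is therefore at least $\rho_m(0)/4$. ∎

### 3.4 How much energy can the scalar absorb?

The two lemmas show that a healthy solution can move only a short distance along a branch, however long the branch is.

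**Theorem 2 (capacity).** *Let a healthy solution converge to a vacuum on a branch $V$ of height $h$, and let $\mu(t)\in V$ for all $t\ge t_1$. Then*

$$\rho_\Lambda-12h^2<\rho_v(\mu(t_1))<\rho_\Lambda+36h^2 .\tag{3.7}$$

*The constant 12 is optimal.*

*Proof.* Let $\mu_\infty$ be the final value of $\mu$, so that $\rho_v(\mu_\infty)=\rho_\Lambda$.

*Lower bound.* We may assume $\mu_\infty<\mu(t_1)$. The sign of $J$ is constant.

If $J\le0$, then $-h<y\le0$. Equation (3.3) at $t_1$ gives $\rho_\Lambda\le\rho<\rho_v+3h^2$.

If $J>0$, then $\pi$ decreases by Eq. (3.1), so $\pi(t)\ge\pi_v(\mu_\infty)$. The solution passes through every value in $(\mu_\infty,\mu(t_1))$ and is ghost-free when it does. This is hypothesis (a) of Lemma 1, which gives the bound.

*Upper bound.* Since $y\to0$, there is a first time $t_0\ge t_1$ at which $y\le2h$. Put $\theta=\Theta_v(\mu(t_0))\in(0,h)$. We claim that

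$$\rho_v(\mu(t_1))-\rho_v(\mu(t_0))<12h(h-\theta).\tag{3.8}$$

If $\mu(t_0)\le\mu(t_1)$, the left side is nonpositive. Otherwise every intermediate value of $\mu$ was crossed with $y>2h$, and Lemma 1(b) applies.

On the branch $H=\Theta+B/2<\Theta+h$. With $Y=\Theta^2+2h\Theta$, Eqs. (3.5) and (3.6) give

$$\sigma<2(\Theta+h)(\Theta-\Theta_N)-2\Theta^2=2h\Theta-Y_N\le Y-Y_N .$$

Lemma 2 now yields $\rho_m\le4\Theta^2+8h\Theta$ at $t_0$. At that time $0<\Theta\le\theta+2h$, so Eq. (3.3) gives

$$\rho_v(\mu(t_0))-\rho_\Lambda=\rho_m-3\Theta^2+3\theta^2\le\Theta^2+8h\Theta+3\theta^2\le20h^2+12h\theta+4\theta^2 .$$

Adding Eq. (3.8), we find $\rho_v(\mu(t_1))-\rho_\Lambda<32h^2+4\theta^2<36h^2$. Optimality of 12 is shown in Sec. 4.2. ∎

Call a vacuum *self-tuning* if it lies on a branch of height $h$ whose range contains $[\rho_\Lambda-12h^2,\ \rho_\Lambda+36h^2]$. This is a very weak requirement. It asks only that the vacuum tolerate changes of $\rho_\Lambda$ of the order of the dark energy density $3h^2$.

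**Corollary (no hot big bang).** *A healthy solution that converges to a self-tuning vacuum lies on its branch, and obeys Eq. (3.7), throughout its history. It cannot begin with $H\propto a^{-2}$ or $H\propto a^{-3/2}$ as $a\to0$.*

*Proof.* Let $V_0$ be the compact part of the branch with range $[\rho_\Lambda-12h^2,\rho_\Lambda+36h^2]$. The final value $\mu_\infty$ is interior to $V_0$. If the solution ever touched an endpoint of $V_0$, Theorem 2 would fail at the last such time. So $\mu$ always lies inside $V_0$.

There $\kappa$ is bounded between positive constants, and $H=H_v+J/3\kappa$. If $J\le0$, then $H\le h$ at all times. If $J>0$, then $a^3(H-H_v)$ is bounded between positive constants. Neither case allows the stated behavior. ∎

The proofs used $P_m\ge0$ only from a time at which $H\le3h$. Before the first such time, $\sigma\ge0$ is enough. Theorem 2 and the corollary therefore allow any early phase transitions that respect the null energy condition.

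### 3.5 No self-tuning in the tadpole-free sector

The corollary concerns the limit $a\to0$. Our main theorem needs no such extrapolation, and it does not assume that a branch exists.

**Theorem 3 (no self-tuning).** *Fix $K(X)$ and $G(X)$, and let $I$ be an interval. Suppose that for each $\rho_\Lambda\in I$ there is a healthy solution, with dust and radiation, that converges to a healthy vacuum with $H\le h$. Suppose that the initial values $\mu_i$, $H_i$ and the initial dust and radiation densities depend continuously on $\rho_\Lambda$.*

*(i) If $\mu_i$ is the same for all $\rho_\Lambda$, then $|I|\le96h^2$.*

*(ii) If $H_i\ge H_*>2h$ for all $\rho_\Lambda$, then*

$$|I|\le99h^2+6h(H_*-h)\ln\frac{H_*-h}{H_*-2h}.\tag{3.9}$$

*In particular, $|I|<108h^2$ if $H_i\ge3h$.*

*(iii) For every $H_*<2h$ there is a theory with such a family, with $H_i\ge H_*$ and $I=\mathbb R$.*

*Proof.* **Step 1: the final vacua form a branch.** By Eq. (3.1), the map $\Phi:(\mu,H)\mapsto(J,\rho)$ has Jacobian $6H\mathcal G$. It is thus a local diffeomorphism where $H>0$ and $\mathcal G>0$.

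Set $a=1$ initially and let $s=1/a$. Each solution, together with its limit point, is a lift under $\Phi$ of the path

$$s\in[0,1]\ \longmapsto\ \left(J_is^3,\ \rho_\Lambda+\rho_{d,i}s^3+\rho_{r,i}s^4\right),$$

which depends continuously on $\rho_\Lambda$.

Cover one such lift by finitely many open sets on which $\Phi$ is invertible. Applying the local inverses in succession lifts all nearby paths from nearby initial points. A lift is uniquely fixed by its initial point, so these are the neighboring solutions. Hence $\mu_\infty$ is continuous in $\rho_\Lambda$. Its image is a branch of height $h$ with range $I$.

**Step 2: the initial values sweep most of the branch.** Suppose $[\lambda_-,\lambda_+]\subset I$ has length $L>96h^2$. Every vacuum with $\rho_\Lambda\in[\lambda_-+12h^2,\ \lambda_+-36h^2]$ is then self-tuning, and the corollary applies at the initial time.

Let $\mu_1$ and $\mu_2$ be the values of $\mu_i$ at the upper and lower ends of this smaller interval. Both lie on the branch. By Eq. (3.7), $\rho_v(\mu_1)>\lambda_+-48h^2$ and $\rho_v(\mu_2)<\lambda_-+48h^2$. Therefore

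$$\rho_v(\mu_1)-\rho_v(\mu_2)>L-96h^2>0 .\tag{3.10}$$

In particular $\mu_1<\mu_2$, which proves (i).

**Step 3: ghost freedom at $H_*$ limits the sweep.** In case (ii), every $\mu\in[\mu_1,\mu_2]$ is the initial value of some solution in the family. It is therefore ghost-free at some $H\ge H_*$. It is also ghost-free at $H_v$, and hence at $H_*$.

Put $y_0=H_*-h>h$ and

$$j(\mu)=K'+3H_*\kappa=3\kappa(H_*-H_v)\ge3\kappa y_0 .$$

The no-ghost condition at $H_*$ reads $j'+\frac32\kappa^2>0$, which implies $(1/j)'<1/(6y_0^2)$. Gradient stability of the vacuum at $\mu_2$ gives

$$\mu_2\,j(\mu_2)=3B(H_*-H_v)<6H_v(H_*-H_v)\le6hy_0 .$$

Integrating downward from $\mu_2$, we obtain

$$\frac1{j(\mu)}>\frac{\mu_2}{6hy_0}-\frac{\mu_2-\mu}{6y_0^2}=\frac{\mu+\mu_2(y_0-h)/h}{6y_0^2}.$$

Since $-K'=3\kappa H_v\le hj/y_0$, it follows that

$$K(\mu_1)-K(\mu_2)<\int_0^{\mu_2}\frac{6hy_0\,d\mu}{\mu+\mu_2(y_0-h)/h}=6hy_0\ln\frac{y_0}{y_0-h}.$$

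The term $3H_v^2$ in $\rho_v$ adds less than $3h^2$. Comparison with Eq. (3.10) proves Eq. (3.9). For $H_*=3h$ its right side is $(99+12\ln2)h^2<108h^2$.

Part (iii) is proved in Sec. 4.1. ∎

In part (ii) the initial data may even be adjusted to the vacuum energy, in any continuous way. The vacuum energy must still lie in a window narrower than 36 times the dark energy density $3h^2$. For comparison, $\Lambda$CDM has $H=2h$ at redshift $z\simeq0.9$, so any history that includes the matter era falls under the theorem. This answers the second question: the fine-tuning cannot be removed within the tadpole-free shift symmetric theory.

### 3.6 Runaway solutions

In tadpole-driven models, $H$ can settle while $\dot\phi$ runs away [7, 12]. Without a tadpole this does not help.

**Proposition.** *Consider healthy solutions that exist for all future time, with $\rho\to\rho_\Lambda$, $\limsup H\le h$ and $\mu\to0$. Their vacuum energies lie in one interval of length $3h^2$. The same holds for $\mu\to\infty$.*

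*Proof.* Equation (2.3) gives $\dot\Theta<\Theta(H-\Theta)$. If $\Theta\le0$ at some time, it becomes negative, obeys $\dot\Theta<-\Theta^2$, and diverges in finite time. So $\Theta>0$, and the same inequality gives $\limsup\Theta\le h$.

By Eq. (2.6), the number $W_*=\liminf_{\mu\to0}W(\mu)$ then lies in $[\rho_\Lambda-3h^2,\rho_\Lambda]$. It depends only on the theory. The case $\mu\to\infty$ is identical. ∎

We may therefore allow such runaways in Theorem 3. Removing their two intervals from $I$ leaves at most three intervals, so a bound $L$ in (i) or (ii) becomes $3L+6h^2$.

## 4 Explicit models

The models of this section belong to the class of Ref. [9], for which $K'=-3h\kappa$, $y=H-h$ and $J=3\kappa y$. Equation (2.5) becomes

$$\mathcal G=3\kappa'y+\tfrac32\kappa^2,\qquad \frac{\mu\mathcal F}{\kappa}=\Theta-3h-\frac{\dot y}{y},\tag{4.1}$$

where the second relation holds for $J\ne0$ and uses $\kappa y\propto a^{-3}$.

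### 4.1 A logarithmic theory that screens every vacuum energy

Take $B=b$ constant, with $0<b<2h$:

$$K=-\tfrac32hb\ln(2X),\qquad G=-\frac b{\sqrt{2X}} .\tag{4.2}$$

The Friedmann constraint is

$$\rho=3H^2-3by-3hb\ln\mu .$$

It has a unique solution $\mu>0$ for every $H$ and $\rho$. By Theorem 1, every $\rho_\Lambda\in\mathbb R$ has a healthy vacuum with $H=h$.

For $y\neq0$, charge conservation gives $\mu\propto ya^3$. The Hubble equation and the no-ghost condition become

$$\dot y=-y\,\frac{3bh-\sigma}{b-2y},\qquad \mu^2\mathcal G=\tfrac32b(b-2y).$$

Choose initial data, independent of $\rho_\Lambda$ except for $\mu_i$, with

$$0<y<\frac b2,\qquad \sigma<b\left(h-\frac b2\right).$$

For dust and radiation $\sigma$ does not increase, so $\dot y\le-2hy$. These inequalities therefore persist, $\mathcal G$ stays positive, and $y\to0$. The constraint then shows that $\mu$ tends to its vacuum value. Finally, Eq. (4.1) gives

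$$\frac{\mu\mathcal F}\kappa=y-2h-\frac b2+\frac{3bh-\sigma}{b-2y}>h-\frac b2-\frac\sigma b>0 .$$

The solution is healthy for every $\rho_\Lambda$, and $\mu_i$ depends continuously on $\rho_\Lambda$. Taking $b$ close to $2h$ allows any initial $H\in(h,2h)$. This proves Theorem 3(iii).

### 4.2 A generalized cubic Galileon that saturates the bound

Take $K=-3h(2X)^{1/4}$ and $G=-(2X)^{-1/4}$. With $F=\sqrt\mu$,

$$\kappa=\frac1{2F},\qquad \Theta_v=h-\frac F4,\qquad \rho_v=3h^2-3hF,\qquad \mathcal G=\frac{3(F-2y)}{8F^3}.$$

The interval $0<F<4h$ is a branch. Let $\rho_m=0$ and $\rho_\Lambda=3h^2-3h\epsilon$, with $0<\epsilon<4h$. The constraint in Eq. (3.3) is solved by

$$F=2y+\frac{2h\epsilon}{2h+y}.$$

For $y>0$ we have $F>2y$, so there is no ghost. Both $F$ and $J=3y/2F$ increase with $y$. As $J$ decays, $y$ decreases to zero and $F$ decreases to $\epsilon$. On the branch $J$, $\Theta$ and $\dot\kappa$ are all positive, so $\mathcal F>0$ by Eq. (2.5).

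We can start this healthy solution at any $F_1\in(\epsilon,4h)$. Then $\rho_\Lambda-\rho_v(\mu(t_1))=3h(F_1-\epsilon)$, which comes arbitrarily close to $12h^2$. This completes the proof of Theorem 2.

### 4.3 The exponential theory

Reference [9] proposed $A=c\,e^{X/d}$, with $c>0$ and $d<0$, as a theory that screens arbitrarily large vacuum energies. On its vacuum $A=\rho_\Lambda-3h^2$, and gradient stability reads

$$A\ln(c/A)<3h^2 .$$

If $A\le c/e$, this forces $A<3h^2$. If $A\ge c/e$, the left side is at least $A(1-A/c)\ge(c-A)/e$, which forces $c-A<3eh^2$.

A large $\rho_\Lambda$ is therefore screened only if the coupling $c$ is tuned to it within $O(h^2)$. In the notation of Ref. [9], the inequality $1+(r-1)\ln\zeta>0$ holds only for $\zeta>e^{-1/(r-1)}$, and not for all $0<\zeta<1$. The theory (4.2) needs no such adjustment of its couplings.

## 5 Can disconnected vacua help?

Theorem 3 concerns an interval of vacuum energies with continuous initial data. A potential with many separate branches might instead screen a large but scattered set. For the trivial scalar theories of Ref. [9] we can exclude this too, once the initial velocity is given.

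**Theorem 4.** *Let $K'=-3h\kappa$, with $K$ otherwise arbitrary, and fix $\mu_i>0$. Consider all healthy solutions that start at $\mu_i$ and converge to a healthy vacuum, with any initial $H$ and any matter with $\rho_m,P_m\ge0$. Their vacuum energies are covered by four intervals of total length at most $73h^2$.*

*Proof.* By Eq. (4.1), $\kappa$ and $y$ never vanish together. If $J\ne0$, neither vanishes. If $J=0$, the time interval is the disjoint union of the closed sets $\{\kappa=0\}$ and $\{y=0\}$, so one of them is empty. Since $\kappa>0$ at the final vacuum, $\kappa>0$ throughout in both cases.

All the solutions thus lie in the component $U$ of $\{\kappa>0\}$ that contains $\mu_i$. On $U$ all vacua are ghost-free and $\rho_v$ decreases. The maximal branches are the components of $\{B<2h\}$. We need two estimates.

(α) *If a solution passes through $\mu\ge\mu_\infty$ with $B(\mu)\le2h$, then $\rho_\Lambda\le\rho_v(\mu)+12h^2$.*

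This follows from the proof of the lower bound in Theorem 2. That proof needs $\Theta_v\ge0$ only at the starting point.

(β) *If a solution passes through the left endpoint $\mu_-\in U$ of a maximal branch, then $\rho_\Lambda>\rho_v(\mu_-)-13h^2$.*

At $\mu_-$ we have $B=2h$ and $B'\le0$. Hence $\Theta_v=0$, and $y=\Theta>0$ by Eq. (3.6). Moreover,

$$0<\mu^2\mathcal G=3y(\mu B'-B)+\tfrac32B^2\le6h(h-y),$$

so $y<h$. Equation (4.1) gives $\dot y/y<H-3h$, and therefore $H<2h$ at all later times. By Eq. (3.5), Lemma 2 applies with $Y=4h\Theta$. At $\mu_-$ it gives

$$\rho_v-\rho_\Lambda=\rho_m-3y^2\le16hy-3y^2<13h^2 .$$

Now divide the solutions into three groups.

1. Suppose $\mu_\infty\le\mu_i$. Of any two such solutions with different limits, the one with smaller $\mu_\infty$ passes through the final value of the other. By (α), their vacuum energies differ by at most $12h^2$.

2. Suppose $\mu_\infty>\mu_i$ lies on a maximal branch that does not contain $\mu_i$. Of any two such solutions, the one with larger $\mu_\infty$ passes through the left endpoint of the other's branch. By (β), their vacuum energies differ by at most $13h^2$.

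3. Suppose $\mu_\infty>\mu_i$ lies on a maximal branch containing $\mu_i$. After its last passage through $\mu_i$, the solution either stays on the branch or reaches its right endpoint $\mu_+$. In the first case, Theorem 2 gives $0<\rho_v(\mu_i)-\rho_\Lambda<36h^2$. In the second, (α) gives $0<\rho_\Lambda-\rho_v(\mu_+)\le12h^2$.

The four lengths add up to $73h^2$. ∎

## 6 Phase transitions: With and without the tadpole

With a tadpole, a shift of $\phi$ changes $\rho_\Lambda$, so one solution generates a solution for every vacuum energy. Theorem 3(ii) then has no counterpart. Equation (2.3), however, holds in all of KGB. It constrains a standard test of self-tuning, in which the de Sitter state is subjected to a phase transition [7–9].

**Theorem 5.** *In any theory (2.1), suppose that $0<H\le h$, $\sigma\ge0$ and $\mathcal F\ge0$ for $N_1-n\le N\le N_2+n$, where $n>0$. Then*

$$\rho(N_1)-\rho(N_2)\le h^2\left[6\coth\frac n2+\frac32(N_2-N_1)\right].\tag{6.1}$$

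*Neither 6 nor 3/2 can be lowered.*

*Proof.* Equation (2.3) gives $0\le\sigma/2+\Theta^2\le H(\Theta-\Theta_N)$. We may therefore replace $H$ by $h$ on the right. Multiply by $f^2$, where $f$ vanishes at both ends of the interval, and integrate by parts:

$$\frac12\int\sigma f^2dN\le\int\left[2h\Theta f\left(f_N+\frac f2\right)-\Theta^2f^2\right]dN\le h^2\int\left(f_N^2+\frac{f^2}4\right)dN .$$

The last step completes the square and uses $\int ff_N\,dN=0$.

Take $f=1$ on $[N_1,N_2]$. On each flank take $f=\sinh(u/2)/\sinh(n/2)$, where $u$ is the distance from the outer end. The last integral equals $\coth(n/2)+(N_2-N_1)/4$. Since $-\rho_N=3\sigma\ge0$, Eq. (6.1) follows.

For sharpness, use solutions with $H\equiv h$ in the class of Sec. 4, for which $n$ can be arbitrarily large.

In the theory (4.2) with $b=h$, Eq. (2.3) gives $\mu^2\mathcal F=h^2/2-\sigma$. Any loss rate below $3h^2/2$ per e-fold can thus be sustained indefinitely.

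In the theory with $\kappa=1$ and $K=-3h\mu$, we have $\rho=3h^2-3h\mu$ and $\mu\mathcal F=h-\mu/2$. Any drop smaller than $6h^2$ can thus occur arbitrarily fast, within $0<\mu<2h$. ∎

For example, let the vacuum energy fall by $\Delta\rho$ within one e-fold, in a universe that is expanding and gradient-stable for two e-folds on either side. Equation (6.1) forces $H^2>\Delta\rho/10$ at some time in this period. This is comparable to the unscreened value $\Delta\rho/3$. No KGB theory, well-tempered or otherwise, can stably hide such a transition from the metric.

## 7 Outlook

Tadpole-free shift symmetric KGB can screen every vacuum energy on a healthy de Sitter vacuum, but it cannot connect such vacua to a healthy hot past. The obstruction holds for arbitrary potentials and appears once the expansion rate has to fall by more than a factor of two. Within KGB with minimally coupled matter, a viable self-tuning cosmology that ends in a healthy vacuum, or in a runaway of the kind in Sec. 3.6, therefore needs a tadpole or broken shift symmetry.

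The threshold $2h$, the constant 12 in Theorem 2, and the constants in Theorem 5 are sharp. We do not claim this for the other constants. We have assumed spatial flatness and have rejected gradient instabilities of any duration. We have not treated marginally stable end states. For theories outside the class of Ref. [9], we have also not excluded initial data chosen discontinuously for each vacuum energy.

The most interesting extensions are those that change the structure of the proof. A direct coupling of $X$ to dark matter, one form of the dark sector interaction suggested in Ref. [9], adds a density-dependent term to the Routhian. Quartic and quintic Horndeski terms make the no-ghost condition nonlinear in $H$. Whether either can restore self-tuning without a tadpole remains open.

## References

[1] S. Weinberg, *The cosmological constant problem*, Rev. Mod. Phys. **61** (1989) 1.

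[2] C. Charmousis, E. J. Copeland, A. Padilla and P. M. Saffin, *General second order scalar-tensor theory, self tuning, and the Fab Four*, arXiv:1106.2000.

[3] P. Martín-Moruno, N. J. Nunes and F. S. N. Lobo, *Horndeski theories self-tuning to a de Sitter vacuum*, arXiv:1502.03236.

[4] P. Martín-Moruno and N. J. Nunes, *Attracted to de Sitter II: cosmology of the shift-symmetric Horndeski models*, arXiv:1506.02497.

[5] C. Deffayet, O. Pujolàs, I. Sawicki and A. Vikman, *Imperfect dark energy from kinetic gravity braiding*, arXiv:1008.0048.

[6] T. Kobayashi, M. Yamaguchi and J. Yokoyama, *G-inflation: inflation driven by the Galileon field*, arXiv:1008.0603.

[7] S. Appleby and E. V. Linder, *The well-tempered cosmological constant*, arXiv:1805.00470.

[8] W. T. Emond, C. Li, P. M. Saffin and S.-Y. Zhou, *Well-tempered cosmology*, arXiv:1812.05480.

[9] R. C. Bernardo, *Self-tuning kinetic gravity braiding: Cosmological dynamics, shift symmetry, and the tadpole*, JCAP **03** (2021) 079, arXiv:2101.00965.

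[10] A. Khan and A. Taylor, *A minimal self tuning model to solve the cosmological constant problem*, arXiv:2201.09016.

[11] S. Appleby and R. C. Bernardo, *Tadpole cosmology: self tuning without degeneracy*, arXiv:2202.08672.

[12] E. V. Linder, *Cosmic acceleration with and without limits*, arXiv:2211.00542.

[13] C. Germani and P. Martín-Moruno, *Tracking our Universe to de Sitter by a Horndeski scalar*, arXiv:1707.03741.

[14] T. Borislavov Vasilev, M. Bouhmadi-López and P. Martín-Moruno, *Dark energy with a shift-symmetric scalar field: obstacles, loophole hunting and dead ends*, arXiv:2406.12576.

[15] R. Calderon and E. V. Linder, *Fresh look at shift symmetric modified gravity*, arXiv:2610.36063.

[16] F. Niedermann and A. Padilla, *Gravitational mechanisms to self-tune the cosmological constant: obstructions and ways forward*, arXiv:1706.04778.

[17] M. Libanov, S. Mironov and V. Rubakov, *Generalized Galileons: instabilities of bouncing and Genesis cosmologies and modified Genesis*, arXiv:1605.05992.

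[18] T. Kobayashi, *Generic instabilities of non-singular cosmologies in Horndeski theory: a no-go theorem*, arXiv:1606.05831.

[19] O. Pujolàs, I. Sawicki and A. Vikman, *The imperfect fluid behind kinetic gravity braiding*, arXiv:1103.5360.
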